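\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Associative envelopes of finite Lie conformal superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the associative conformal algebra generated by an arbitrary finite Lie conformal superalgebra in a finite irreducible representation. Kolesnikov and Kozlov conjectured that it is always $\Cur_n$, $\Cend_n$, or $\Cend_{n,Q}$ with $Q=\diag(1,\dots,1,x)$. We show that the conjecture fails for one module over each of the superalgebras $S_{N,a}$ and $\tilde S_N$, and holds in all other cases. We then prove the Wedderburn Principal Theorem for the envelope of every finite Lie conformal algebra in every finite torsion-free module, and show that it fails for superalgebras.
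\end{abstract}

\maketitle

\section{Introduction}

Lie conformal superalgebras \cite{Kac} record the singular terms of operator product expansions. They are modules over $H=\C[\partial]$ with a $\lambda$-bracket, and they are called finite when finitely generated over $H$. The finite simple ones were classified in \cite{DK,FK}. Their finite irreducible modules were studied in a series of papers, including \cite{CK,CL,BKLR,BKL10,BKL13}.

A representation on a free $H$-module of rank $n$ is a map into the associative conformal algebra $\Cend_n$. The subalgebra generated by its image is the \emph{envelope} of the representation. For an ordinary finite-dimensional representation, the envelope is described by two classical theorems. It is a full matrix algebra in the irreducible case (Burnside), and its radical always splits off (Wedderburn).

Both statements are more delicate for conformal algebras. By a theorem of Kolesnikov \cite{Kol06}, an irreducible subalgebra of $\Cend_n$ is either a current algebra $\Cur_n$ or a left ideal $\Cend_{n,Q}$, where $Q$ may be any nondegenerate polynomial matrix. The radical splits in finite associative conformal algebras \cite{Zel}, but not in all subalgebras of $\Cend_n$ \cite{Kol07}. The Levi Theorem fails for finite Lie conformal algebras as well \cite{BKV}.

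Kolesnikov and Kozlov \cite{KK}, continuing \cite{Dolg,Koz}, found all semisimple algebras with a finite faithful representation that split in every extension with a nilpotent kernel. The simple ones are $\Cur_n$, $\Cend_n$, and $\Cend_{n,Q}$ with $Q=\diag(1,\dots,1,x)$. Their work was motivated by envelopes of finite Lie conformal algebras, and it ends with the conjecture that every irreducible envelope of a finite Lie conformal superalgebra is on this list. For Lie conformal algebras this follows from \cite{DK}. For the superalgebras $W_N$, two representations with $Q=\diag(1,\dots,1,x)$ were found in \cite{Kol08}, where their restrictions to $K_N$ were also studied.

In this paper we determine all irreducible envelopes (Theorem~\ref{thm:main}). The conjecture turns out to be false. The smallest counterexample is a module of rank four over the $N=4$ superconformal algebra $S_{2,0}$, for which $Q=\diag(1,1,x,x)$. We prove that $\deg\det Q\le 2$ for every finite Lie conformal superalgebra, and that equality holds for exactly one module, up to a shift of $\partial$, over each of $S_{N,a}$ and $\tilde S_N$. We also list all representations with $\deg\det Q=1$.

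Next, we settle the radical splitting problem for envelopes of finite Lie conformal algebras: the radical always splits (Theorem~\ref{thm:Wed}). This does not follow from \cite{KK} alone, because the semisimple quotient may contain several copies of $\Cend_{1,x}$. The result remains true for superalgebras whose non-current simple quotients are Virasoro or Neveu--Schwarz algebras, provided $K_4$ is not a quotient. It fails for an abelian extension of the $N=2$ superconformal algebra (Proposition~\ref{prop:nonsplit}).

The proofs rest on the fact that $Q$ describes the largest torsion-free extension of a module by a finite-dimensional trivial one. We bound this extension by a multiplicity count for $\mathfrak{so}_N$ or $\mathfrak{gl}_N$ and by quadratic relations of the kind that go back to Rudakov \cite{Rud}. The exceptional modules themselves are known from the papers cited above, but we do not use the classification of irreducible modules over simple superalgebras.

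The ground field is $\C$. Ideals of superalgebras are $\mathbb Z_2$-graded.

\section{Preliminaries}

An element of $\Cend_n$ is a matrix $a(\partial,x)\in M_n(\C[\partial,x])$. It acts on $H^n$ by
\begin{equation}\label{eq:action}
 a_\lambda v=a(-\lambda,\partial)\,v(\partial+\lambda)=\sum_{k\ge0}\frac{\lambda^k}{k!}\,a_{(k)}v,
\end{equation}
and the product is $a_\lambda b=a(-\lambda,x)b(\partial+\lambda,x+\lambda)$. The coefficients $a_{(k)}$ are matrix differential operators in the variable $\partial$ with polynomial coefficients, and they span the algebra of all such operators. Coefficients of a product are given by universal formulas in the coefficients of the factors.

Put $\Cur_n=M_n(\C[\partial])$. For $Q\in M_n(\C[x])$ with $\det Q\ne0$, let $\Cend_{n,Q}$ be the left ideal $M_n(\C[\partial,x])Q(x-\partial)$. It is isomorphic to the right ideal $Q(x)\Cend_n$, and up to isomorphism it depends only on the Smith form of $Q$ \cite{BKL03}.

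\begin{theorem}[\cite{Kol06}]\label{thm:Burnside}
A nonzero subalgebra of $\Cend_n$ acting irreducibly on $H^n$ is either $\Cend_{n,Q}$ or $G(x)^{-1}\Cur_nG(x-\partial)$ with $G\in GL_n(\C[x])$. Every subalgebra $A$ of $\Cend_n$ has a largest nilpotent ideal $R$, and $A/R$ is a finite direct sum of simple algebras of these two kinds.
\end{theorem}

\begin{theorem}[\cite{KK}]\label{thm:KK}
A finite direct sum of algebras $\Cur_n$, $\Cend_n$, and at most one algebra $\Cend_{n,Q}$ with $Q=\diag(1,\dots,1,x)$ splits in every extension with a nilpotent kernel. No other semisimple algebra with a finite faithful representation has this property.
\end{theorem}

Let $L$ be a finite Lie conformal superalgebra, and let $\cA(L)$ be its annihilation algebra, the linearly compact Lie superalgebra topologically spanned by the $a_{(k)}$, $a\in L$, $k\ge0$. An $L$-module is a discrete $\cA(L)$-module with an operator $\partial$ such that $[\partial,a_{(k)}]=-ka_{(k-1)}$. Replacing $\partial$ with $\partial+\alpha$, $\alpha\in\C$, is called a \emph{shift}. It does not change the isomorphism class of the envelope. Torsion elements of $L$ act as zero, and torsion elements of a module are killed by $L$ \cite{DK}. For $I\subseteq L$ and a module $X$, we write $IX$ for the span of all $a_{(k)}v$ with $a\in I$, $v\in X$.

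We do not require modules to be $\mathbb Z_2$-graded, since Theorem~\ref{thm:Burnside} ignores gradings. An \emph{irreducible} module is a finite module with a nonzero action and no proper nonzero submodules. It is free over $H$. (A module that is irreducible only in the graded sense is a sum of two irreducible ones.)

Formula \eqref{eq:action} makes sense for vectors with rational entries. For a finite torsion-free module $M$, put
\[
 \hat M=\{v\in\C(\partial)\otimes_HM\mid a_\lambda v\in M[\lambda]\text{ for all }a\in L\},\qquad T(M)=\hat M/M.
\]
We call the $H$-module $T(M)$ the \emph{defect} of $M$. By associativity, $L$ may be replaced with its envelope in this definition. Every torsion-free module $X\supseteq M$ such that $X/M$ is finite-dimensional and trivial is contained in $\hat M$.

\begin{lemma}\label{lem:defect}
Let $M$ be an irreducible module of rank $n$ with envelope $A$. If $T(M)=0$, then $A\simeq\Cur_n$ or $A=\Cend_n$. Otherwise $A=\Cend_{n,Q}$, where $H^n/Q(\partial)H^n\simeq T(M)$. In the latter case $M$ is irreducible over $\cA(L)$, and the action of $\cA(L)$ determines $\partial$ up to a shift.
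\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:Burnside}. A conjugate of $\Cur_n$ contains $G(x)^{-1}G(x-\partial)$, so in this case $\hat M=M$. The element $bQ(x-\partial)$ acts by $v\mapsto b_\lambda(Q(\partial)v)$, so $\hat M=Q(\partial)^{-1}M$ if $A=\Cend_{n,Q}$.

In the second case the algebra generated by $\cA(L)$ contains $DQ(\partial)$ for every matrix differential operator $D$. Hence it acts irreducibly. Two choices of $\partial$ differ by an $\cA(L)$-endomorphism, which is a scalar because $M$ has countable dimension.
\end{proof}

Recall that a current superalgebra is $\Cur\mathfrak a=H\otimes\mathfrak a$ with $[a_\lambda b]=[a,b]$, where $\mathfrak a$ is a finite-dimensional Lie superalgebra.

\begin{theorem}[\cite{FK,FKR}]\label{thm:FKR}
The non-current finite simple Lie conformal superalgebras are $W_N$ $(N\ge0)$, $S_{N,a}$ $(N\ge2$, $a\in\C)$, $\tilde S_N$ $(N\ge2$ even$)$, $K_N$ $(N\ne4)$, $K_4'$, and $CK_6$. Their conformal derivations are inner, except that those of $K_4'$ form $K_4$, which contains $K_4'$ with codimension one. A non-abelian minimal ideal of a finite Lie conformal superalgebra is either on this list or is a current superalgebra.
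\end{theorem}

Here $W_0\simeq K_0\simeq\Vir$ and $W_1\simeq K_2$. We need the following description of the annihilation algebras \cite{FK}. Let
\[
 \cO=\C[[t]]\otimes\Lambda(\xi_1,\dots,\xi_N),\quad \nu=\xi_1\cdots\xi_N,\quad z=\frac{\partial}{\partial t},\quad p_j=\frac{\partial}{\partial\xi_j},\quad E=\sum_j\xi_jp_j,
\]
and let $\vol$ be the standard volume form. Denote by $W(1|N)$ the superalgebra of vector fields $X=X^0z+\sum X^jp_j$ with coefficients in $\cO$. Denote by $S'(1|N)$ the subalgebra of divergence-free fields that do not involve the monomial $\nu z$.

The annihilation algebras of $W_N$, $K_N$, and $CK_6$ are $W(1|N)$, the contact superalgebra $K(1|N)$, and $E(1|6)\subset K(1|6)$. In these cases $\partial$ acts as $-\ad z$. The map $\cA(K_4')\to\cA(K_4)$ is onto, and its kernel is spanned by a central element commuting with $\partial$.

The subalgebras $S_{N,a}$ and $\tilde S_N$ of $W_N$ consist of the fields that preserve $e^{at}\vol$ and $(1+\nu)\vol$, respectively. In the new coordinates $e^{-at/N}\xi_j$, respectively $(1+\nu)t$, the annihilation algebra becomes $S'(1|N)$, and $\partial$ acts as $-\ad(z+\delta)$, where
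\begin{equation}\label{eq:delta}
 \delta=-\tfrac aN E\quad\text{for }S_{N,a},\qquad \delta=\nu z\quad\text{for }\tilde S_N.
\end{equation}

All these algebras $\g=\prod_j\g_j$ are $\mathbb Z$-graded, and $\ad z$ is surjective on each of them. We write $\g_-$ for the negative part.
\begin{itemize}
\item For $W(1|N)$ and $S'(1|N)$, take $\deg t=\deg\xi_j=1$. Then $\g_-=\g_{-1}=\langle z,p_1,\dots,p_N\rangle$, and $\g_0$ is $\mathfrak{gl}(1|N)$ or $\mathfrak{sl}(1|N)$.
\item For the \emph{contact type}, that is, $K(1|N)$ and $E(1|6)$ with $N=6$, take $\deg t=2$ and $\deg\xi_j=1$. Then $\g_{-2}=\C z$, $\g_{-1}=\C^N$, and $\g_0=\mathfrak{cso}_N$. There is a graded subalgebra $\mathfrak{osp}(N|2)$ containing $\g_-\oplus\g_0$. A vector has \emph{weight} $\Delta$ if the grading element acts on it by $-2\Delta$.
\end{itemize}

\section{Reduction to simple superalgebras}

We begin with two elementary facts. The first is a version of an argument from \cite{CK}.

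\begin{lemma}\label{lem:filtration}
Let $I$ be a Lie conformal superalgebra with a finite homogeneous $H$-basis $\{a^i\}$, and let $X$ be a finite $I$-module in which $I$ kills no nonzero vector. Put
\[
 F_m=\{v\in X\mid a^i_{(k)}v=0\text{ for all $i$ and all }k\ge m\}.
\]
Then $\partial$ induces injections $F_m/F_{m-1}\to F_{m+1}/F_m$ for $m\ge1$, and all $F_m$ are finite-dimensional.
\end{lemma}

\begin{proof}
The first claim follows from $a_{(k)}\partial v=\partial a_{(k)}v+ka_{(k-1)}v$. It implies that vectors of $F_m$ that are linearly independent modulo $F_{m-1}$ are independent over $H$. Finally, $F_0=0$.
\end{proof}

The second is the usual argument of Clifford theory.

\begin{lemma}\label{lem:Clifford}
Let $\mathfrak a$ and $\mathfrak b$ be graded subspaces of an associative superalgebra, with $[\mathfrak a,\mathfrak b]\subseteq\mathfrak b$. Let $X$ be a module over this superalgebra that is irreducible under $\mathfrak a$ and contains an irreducible $\mathfrak b$-submodule $Y$. If $\mathfrak bX\ne0$, then $\mathfrak b$ acts nontrivially on every irreducible $\mathfrak b$-subquotient of $X$.
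\end{lemma}

\begin{proof}
The vectors killed by $\mathfrak b$ form a proper $\mathfrak a$-submodule, so $\mathfrak bY\ne0$. The $\mathfrak b$-submodules $Y_0=Y$, $Y_{k+1}=Y_k+\mathfrak aY_k$ exhaust $X$. A homogeneous element of $\mathfrak a$ gives a map $Y_k\to Y_{k+1}/Y_k$ that supercommutes with $\mathfrak b$. Hence every irreducible subquotient is isomorphic to $Y$, possibly after a change of sign on the odd part of $\mathfrak b$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $M$ be an irreducible module over a finite Lie conformal superalgebra $L$. If $T(M)\ne0$, then $L$ acts on $M$ through a quotient that is either non-current simple or isomorphic to $K_4$.
\end{proposition}

\begin{proof}
We may assume that no nonzero ideal acts as zero. Then $L$ is torsion-free. We claim that there are no nonzero ideals $I$, $J$ such that either $[I_\lambda J]=0$, or $I=J$ is a current superalgebra.

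Suppose there are. The vectors of $M$ killed by $I$ form a proper submodule, so there are no nonzero ones. The same is then true in $\hat M$, which is finite by Lemma~\ref{lem:defect}. Let $F_m$ be the filtration of $\hat M$ from Lemma~\ref{lem:filtration}, where for $I=\Cur\mathfrak a$ we use a basis of $\mathfrak a$. In both cases the finite-dimensional spaces $F_m$ are stable under $\cA(J)$. Since $[\partial,\cA(J)]\subseteq\cA(J)$, the injections $F_m/F_{m-1}\to F_{m+1}/F_m$ commute with $\cA(J)$.

As $T(M)\ne0$, some $F_m/F_{m-1}$ has a trivial composition factor over $\cA(J)$. Hence so do all the later quotients. For large $m$ we have $F_{m-1}+M=\hat M$, so $F_m/F_{m-1}$ is a subquotient of $M$. This contradicts Lemma~\ref{lem:Clifford} for $\mathfrak a=\C\partial+\cA(L)$ and $\mathfrak b=\cA(J)$, and proves the claim.

In particular, $L$ has no nonzero abelian ideals. Take a nonzero ideal $J$ of least rank, and put $I=[L,J]\ne0$. If $0\ne J'\subseteq J$ is an ideal, then $J/J'$ is torsion, so $I\subseteq J'$. Thus $I$ is a minimal ideal. By the claim it is not a current superalgebra, and its centralizer is zero. So $L$ embeds into the conformal derivations of $I$, and Theorem~\ref{thm:FKR} completes the proof.
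\end{proof}

\section{Bounds for the defect}

Throughout this section, $L$ is non-current simple or $K_4$, and $M$ is an irreducible module with $T=T(M)\ne0$. If $L=K_4'$, then the central element of $\cA(L)$ acts on $M$ by a scalar. It is $H$-linear, so it acts by the same scalar on $\hat M$ and on $T$. Hence it acts as zero. Thus in every case $\hat M$ is a module over one of the graded algebras $\g$ of Section~2, and $M$ is irreducible over $\g$.

\begin{lemma}\label{lem:embedding}
The operator $z$ is injective on $\hat M$ and induces an embedding $T\to M/zM$. If $X\in\g_0$ and $[X,z]=\chi z$, then $X$ acts on the image by the scalar $\chi$.
\end{lemma}

\begin{proof}
If $zv=0$ and $\g_{\ge m}v=0$, then $v$ is killed by $(\ad z)^k\g_{\ge m}$, which is $\g$ for large $k$. Hence $v=0$. This gives the embedding. The last claim follows from $Xzv=zXv+\chi zv$ and $Xv\in M$.
\end{proof}

\begin{lemma}\label{lem:V}
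We have $M=U(\g_-)V$, where $V\subset M$ is a finite-dimensional irreducible $\g_0$-module killed by $\g_{>0}$.
\end{lemma}

\begin{proof}
The space of vectors killed by $\g_{\ge m}$ is $\g_{\ge0}$-stable and nonzero for large $m$. It is finite-dimensional by Lemma~\ref{lem:filtration}. Let $V$ be an irreducible $\g_{\ge0}$-submodule of it.

Some element of $\g_0$ acts on every $\g_j$, $j>0$, diagonalizably with nonzero eigenvalues. For $S'(1|N)$ take $Ntz+E$, and in the other cases take the grading element. Its homogeneous eigenvectors in $\g_{>0}$ act nilpotently on $V$ and are closed under the bracket. By the Engel--Jacobson theorem they have a common kernel, which must be all of $V$.
\end{proof}

The next statement is the source of all relations on $V$. Elements of degree zero in $U(\bigoplus_j\g_j)$ preserve $V$ by the PBW theorem.

\begin{lemma}\label{lem:centralizer}
Let $Z$ be the space of elements of degree zero in the augmentation ideal of $U(\bigoplus_j\g_j)$ that supercommute with $\g_-$. Then $ZV=0$.
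\end{lemma}

\begin{proof}
The space $Z$ is a graded subalgebra normalized by $\g_0$. Assume $ZV\ne0$. By Lemma~\ref{lem:Clifford}, $Z$ acts nontrivially on all composition factors of $V\oplus V'$, where $V'$ is $V$ with the sign of the odd part of $Z$ changed. Lift the identity of the semisimple quotient of the image of $Z$ to an idempotent. It acts as the identity on every composition factor, hence on $V\oplus V'$.

It follows that an even element $w\in Z$ acts as the identity on $V$, and therefore on $M=U(\g_-)V$. For $v\in\hat M$ we get $z(wv-v)=w(zv)-zv=0$. By Lemma~\ref{lem:embedding}, $v=wv\in M$. This contradicts $T\ne0$.
\end{proof}

\begin{proposition}\label{prop:contact}
Let $\g$ be of contact type. Then $\dim T=1$, and one of the following holds:
\begin{itemize}
\item $V$ is an irreducible summand of $\C^N$ and has weight $1/2$;
\item $V$ is a trivial $\mathfrak{so}_N$-module of weight $1-N/2$, and $N\ne2$.
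\end{itemize}
Hence there is at most one such $\g$-module $M$ for $N\le1$, and there are at most two for $N\ge2$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the weight of $V$. The $\g_0$-module $M/zM$ is a quotient of $\Lambda(\g_{-1})\otimes V$. By Lemma~\ref{lem:embedding}, the image of $T$ consists of $\mathfrak{so}_N$-invariants of weight $1$. So $\Delta=1-k/2$ for some $0\le k\le N$, and
\[
 \dim T\le\dim(\Lambda^k\C^N\otimes V)^{\mathfrak{so}_N}.
\]
The module $\Lambda^k\C^N$ is self-dual and multiplicity-free. Hence $\dim T=1$ and $V$ is a summand of $\Lambda^k\C^N$.

The Casimir element of $\mathfrak{osp}(N|2)$ belongs to $Z$. If $\mu$ is the highest weight of $V$ over $\mathfrak{so}_N$, then this element acts on $V$ by
\begin{align*}
 (\mu,\mu+2\rho)-2\Delta(2\Delta+N-2)&=k(N-k)-(2-k)(N-k)\\
 &=2(k-1)(N-k).
\end{align*}
By Lemma~\ref{lem:centralizer}, $k=1$ or $k=N$. It remains to note that $V$ determines $M$, which is the unique irreducible quotient of the module induced from $V$. For $k=N=2$ this quotient is trivial.
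\end{proof}

\begin{proposition}\label{prop:WS}
Let $N\ge2$. If $\g=W(1|N)$, then $\dim T=1$, and there are at most two such $\g$-modules $M$. If $\g=S'(1|N)$, then $\dim T\le2$, and there is at most one.
\end{proposition}

\begin{proof}
The odd part of $\g_0$ is spanned by $q_i=\xi_iz$ and $r_j=tp_j$. The elements
\[
 e_{ij}=[q_i,r_j]=\xi_ip_j+\delta_{ij}tz
\]
span a copy of $\mathfrak{gl}_N$. This is the even part of $\g_0$ for $S'(1|N)$, while for $W(1|N)$ one has to add $tz$. If $U$ is the standard $\mathfrak{gl}_N$-module, then
\[
 \C z\simeq{\det}^{-1},\qquad\langle p_j\rangle\simeq U^*,\qquad\langle q_i\rangle\simeq U\otimes{\det}^{-1}.
\]

Choose a subspace $V_0\subseteq V$ that is killed by all $r_j$ and is irreducible over the even part of $\g_0$. The element $h=\sum e_{ii}$ has negative eigenvalues on $z$, $p_j$, and $q_i$. So $V=\bigoplus_bV_b$ with $V_b=\Lambda^b\langle q_i\rangle V_0$. Also, $V_0$ is the top eigenspace of $h$ in the module $U(\langle z,p_j,q_i\rangle)\otimes V_0$ induced from $V_0$. This module therefore has a unique irreducible quotient, and $V_0$ determines $M$.

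For $D,D'\in\{z,p_1,\dots,p_N\}$, consider
\[
 w(D,D')=(t^2D)D'-2(tD)(tD')+D(t^2D').
\]
This element has degree zero, supercommutes with all $p_j$, and commutes with $z$. It acts on $V$ as $[t^2D,D']-2(tD)(tD')$. Lemma~\ref{lem:centralizer} gives
\begin{gather}
 r_kr_lV=0,\label{eq:rr}\\
 tz(tz+1)V=0\quad\text{if }\g=W(1|N).\label{eq:tz}
\end{gather}
Since $V$ is irreducible, \eqref{eq:rr} implies $V=V_0\oplus V_1$.

Let $v\in V_0$ be a highest weight vector for $\mathfrak{gl}_N$, of weight $\mu$. For $i<j$ we have $r_iq_iq_jv=(\mu_i-1)q_jv-q_ie_{ji}v$, and hence
\[
 0=r_jr_iq_iq_jv=(\mu_i-1)\mu_jv-(\mu_i-\mu_j)v=\mu_i(\mu_j-1)v.
\]
As $\mu$ is dominant, $\mu=(m+1,1,\dots,1)$ or $\mu=(0,\dots,0,-m)$ for an integer $m\ge0$.

The module $M/zM$ is a quotient of $\Lambda(U^*)\otimes V$, and $\mathfrak{gl}_N$ acts on the image of $T$ by $\det^{-1}$. So we count occurrences in $V_b$ of the modules $\Lambda^aU\otimes\det^{-1}$. These have highest weights $(0^a,(-1)^{N-a})$, whose coordinate sums are $a-N\le0$.

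If $\mu=(m+1,1,\dots,1)$, all weights of $V$ have positive coordinate sum, which is impossible. So $\mu=(0,\dots,0,-m)$. An occurrence in $V_0$ means $(m,a)=(0,N)$ or $(1,N-1)$. An occurrence in $V_1$ forces $a=1-m$ by coordinate sums. If $m=0$, then $r_jq_iV_0=e_{ij}V_0=0$, so $V_1=0$. If $m=1$, then $V_1$ is a nonzero quotient of $U\otimes U^*\otimes\det^{-1}$, which contains $\det^{-1}$ once. Thus the possibilities are
\[
 (m,b)=(0,0),\quad(1,0),\quad(1,1),
\]
each with multiplicity at most one.

For $S'(1|N)$, the value $m=0$ gives the trivial module. So $m=1$ and $\dim T\le2$.

For $W(1|N)$, let $c$ be the eigenvalue of $tz$ on $V_0$. Then $tz$ acts by $c-b$ on $\Lambda(U^*)\otimes V_b$, and by $-1$ on the image of $T$. So $b=c+1$ is determined by $M$, and $\dim T=1$. In the case $(m,b)=(1,0)$, the operator $tz$ would act by $-2$ on $V_1\ne0$, contrary to \eqref{eq:tz}. Two possibilities remain.
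\end{proof}

\section{Irreducible envelopes}

We now show that all the bounds of the previous section are attained.

Let $P$ and $B$ be the continuous duals of the $W(1|N)$-modules of functions $\cO$ and of densities $\cO\vol$. With $\partial=-z$, they are free $W_N$-modules of rank $2^N$. Let $\varphi\in P$ be evaluation at the origin. The vectors $p_I\varphi$, where $p_I$ runs over the monomials in the $p_j$, form a $\C[z]$-basis of $P$. The functionals vanishing on $1$ form a submodule $P_+$ of codimension one.

\begin{lemma}\label{lem:irreducible}
The modules $P_+$ and $B$ are irreducible over $W(1|N)$, $N\ge0$, and are not isomorphic for $N\ge1$. The module $P_+$ is also irreducible over $S'(1|N)$, $N\ge2$.
\end{lemma}

\begin{proof}
Every monomial $f$ of degree at least two lies in $\g_{>0}\cO$. For $W(1|N)$ it is the image of $t$ under $fz$. For $S'(1|N)$ it is the image of $\xi_1$ under $fp_1+gz$, where $g\in t\cO$ is chosen to make the divergence zero. A nonzero submodule of $P_+$ contains a nonzero vector killed by $\g_{>0}$, and this vector must lie in $\g_{-1}\varphi$. That space is irreducible over $\g_0$ and generates $P_+$.

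A proper submodule of $B$ is graded, so it vanishes on $\vol$. Then it vanishes on $W(1|N)\vol=\cO\vol$, and so it is zero. Finally, the largest eigenvalue of $tz+E$ is $-1$ on $P_+$ and $N-1$ on $B$.
\end{proof}

Let $\beta\in B$ send $f\vol$ to the coefficient of $\nu$ in $f|_{t=0}$. Since $\ad z$ is locally nilpotent on polynomial vector fields, they act on $B[z^{-1}]$, with $Xz^{-1}=\sum_{k\ge0}z^{-k-1}(\ad z)^k(X)$. Put $\psi=z^{-1}\beta$. It does not belong to $B$.

\begin{lemma}\label{lem:psi}
For a polynomial vector field $X$ we have $X\psi=c(X)\in B$, where $c(X)(f\vol)=(-1)^{N|X|}\beta(X^0f\vol)$.
\end{lemma}

\begin{proof}
We have $X(f\vol)=\bigl(z(X^0f)+\sum_j\pm p_j(X^jf)\bigr)\vol$, and $\beta$ kills the images of all $p_j$. Hence $X\beta=z\,c(X)-c([z,X])$. Substitute this into the formula for $Xz^{-1}$. The sum telescopes to $c(X)$.
\end{proof}

The map $c$ is continuous, so $B+\C\psi$ is a finite torsion-free $W_N$-module. Together with the inclusion $P_+\subset P$, this shows that \emph{both $P_+$ and $B$ have nonzero defect over $W_N$}.

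\begin{proposition}\label{prop:S}
Consider $P_+$ as a module over $S_{N,a}$ or $\tilde S_N$. It is irreducible of rank $2^N$, and its defect is
\[
 H/(\partial)\oplus H/(\partial+a)\quad\text{for }S_{N,a},\qquad H/(\partial^2)\quad\text{for }\tilde S_N.
\]
\end{proposition}

\begin{proof}
The modules $P$ and $P_+$ do not depend on coordinates. So we may work with $\g=S'(1|N)$ and $\partial=-(z+\delta)$, where $\delta$ is given by \eqref{eq:delta}. Irreducibility follows from Lemma~\ref{lem:irreducible}.

Over divergence-free fields we identify $B$ with $P$. Then $\beta=\pm p_1\cdots p_N\varphi$ and $\psi\in P[z^{-1}]$. Up to sign, $c(X)(1)$ is the coefficient of $\nu z$ in $X$, so $c(\g)\subseteq P_+$. Therefore $P'=P+\C\psi$ is a $\g$-module, and $P'/P_+$ is a trivial module with basis $\varphi,\psi$. Moreover,
\[
 E\varphi=0,\qquad E\psi=-N\psi,\qquad(\nu z)\varphi=0,\qquad(\nu z)\psi=\pm\varphi.
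\]

The vectors $\psi$ and $p_I\varphi$ with $|I|<N$ form a $\C[z]$-basis of $P'$. The operator $\delta$ commutes with $z$ and preserves their linear span. Hence they also form an $H$-basis of $P'$. So $P'\subseteq\hat P_+$, and equality holds by Proposition~\ref{prop:WS}. On $P'/P_+$ the operator $\partial$ acts as $-\delta$, which gives the answer.
\end{proof}

\begin{proposition}\label{prop:K}
Let $\g$ be of contact type, with $N=1$ or $N\ge3$. There is an irreducible module of rank $2^N$ with nonzero defect. For $N\ge3$ there are two that are not isomorphic over $\g$.
\end{proposition}

\begin{proof}
Induce the trivial $\g_{\ge0}$-module $\C\varphi$ to $\g$, and put $\partial=-z$. The induced module has a submodule of codimension one, generated by the irreducible $\g_0$-module $\g_{-1}\varphi$, which is killed by $\g_{>0}$. Factor out the maximal submodule of this submodule. We obtain modules $M\subset X=M+\C\varphi$, with $M$ irreducible. An invariant vector of $X$ has weight zero and is thus a multiple of $\varphi$, but $\g_{-1}\varphi\ne0$. Hence $X$ is torsion-free. So $T(M)\ne0$, and $X=\hat M$ by Proposition~\ref{prop:contact}.

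By Lemma~\ref{lem:defect}, the envelope of $X$ is a right ideal $Q(x)\Cend_n$ with $\deg\det Q=1$. The conformal dual $X^*$ is obtained by applying $a(\partial,x)\mapsto-a(\partial,\partial-x)^{\mathrm{st}}$, where $\mathrm{st}$ denotes supertransposition. So its envelope is the left ideal $\Cend_{n,Q'}$ with $Q'(x)=Q(-x)^{\mathrm{st}}$. Thus $X^*$ is irreducible and has nonzero defect.

Duality replaces each weight $\Delta$ of $X/zX$ with the weight $1-\Delta$ of $X^*/zX^*$. By Proposition~\ref{prop:contact} applied to $X^*$, the largest weight of $X/zX$ is $1/2$ or $N/2$. In the first case, $X$ has even rank $1$ and odd rank $N$. But an element of $\g_{-1}$ with square $z$ is an odd injective $H$-linear operator on $X$, so $N=1$. Hence the largest weight is always $N/2$.

Now $X/zX$ is a quotient of $\Lambda(\g_{-1})$ by an ideal, and every nonzero ideal contains $\Lambda^N(\g_{-1})$. So the ideal is zero, and $X$ has rank $2^N$. The lowest weights of $M$ and $X^*$ are $1/2$ and $1-N/2$, which differ for $N\ge3$.
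\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be a finite Lie conformal superalgebra, let $M$ be an irreducible module of rank $n$, and let $A$ be its envelope. Then $A\simeq\Cur_n$ or $A\simeq\Cend_n$, unless $L$ acts through one of the superalgebras in the table and $M$ is, up to a shift, one of the modules counted there. In these cases $A\simeq\Cend_{n,Q}$, with $n$ and $Q$ as shown.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccl}
superalgebra & modules & $n$ & $Q$\\\hline
$K_N$, $N=0,1$ & $1$ & $2^N$ & $\diag(1,\dots,1,x)$\\
$W_N$, $N\ge1$ & $2$ & $2^N$ & $\diag(1,\dots,1,x)$\\
$K_N$, $N\ge3$ & $2$ & $2^N$ & $\diag(1,\dots,1,x)$\\
$K_4'$ & $2$ & $16$ & $\diag(1,\dots,1,x)$\\
$CK_6$ & $2$ & $64$ & $\diag(1,\dots,1,x)$\\
$S_{N,0}$ & $1$ & $2^N$ & $\diag(1,\dots,1,x,x)$\\
$S_{N,a}$, $a\ne0$ & $1$ & $2^N$ & $\diag(1,\dots,1,x(x-a))$\\
$\tilde S_N$ & $1$ & $2^N$ & $\diag(1,\dots,1,x^2)$
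\end{tabular}
\end{center}
The conjecture of \cite{KK} therefore fails precisely in the last three rows, where $M$ is a shift of $P_+$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:defect}, we have to list the modules with nonzero defect and compute the defect. Proposition~\ref{prop:reduction} restricts the superalgebra. Propositions~\ref{prop:contact} and~\ref{prop:WS} bound the number of modules and the dimension of the defect.

The bounds are attained by $P_+$ and $B$ for $W_N$, $N\ge0$, which covers $K_0$ and $K_2$. They are attained in Proposition~\ref{prop:K} for the remaining superalgebras of contact type, and in Proposition~\ref{prop:S} for $S_{N,a}$ and $\tilde S_N$. After a shift, the diagonal entries of $Q$ are the invariant factors of the defect.
\end{proof}

\section{Splitting of the radical}

Theorem~\ref{thm:KK} allows only one summand of the form $\Cend_{n,Q}$ with $\deg\det Q=1$. We show that, in an envelope of a finite Lie conformal algebra, different summands of this kind come from ideals that annihilate each other.

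We use the conformal Cartan--Jacobson theorem \cite[Section~8]{DK}: a finite Lie conformal algebra with a faithful irreducible module is isomorphic to $\Cur\mathfrak a$ or to $\Vir\ltimes\Cur\mathfrak a$. In particular, it has at most one ideal with quotient $\Vir$.

\begin{lemma}\label{lem:orthogonal}
Let $L$ be a finite Lie conformal algebra, and let $J_1,\dots,J_m$ be distinct ideals with $L/J_i\simeq\Vir$. Then there are ideals $L_i=[L_i,L_i]$ such that $L_i\not\subseteq J_i$, and, for $i\ne j$, we have $L_i\subseteq J_j$ and $L_iL_jX=0$ for every finite $L$-module $X$.
\end{lemma}

\begin{proof}
Among the ideals not contained in $J_i$, choose an ideal $I$ of least rank, and put $L_i=[L,I]$. Then $L_i$ maps onto $L/J_i$. If $I'\not\subseteq J_i$ is another ideal, then $[I,I']\subseteq I\cap I'$ also maps onto $L/J_i$. So $I/(I\cap I')$ is torsion and $L_i\subseteq I'$. Thus $L_i$ is the smallest ideal not contained in $J_i$. It follows that $L_i=[L_i,L_i]$ and $L_i\subseteq J_j$ for $j\ne i$.

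If $L_i$ acts nontrivially on an irreducible module, the annihilator of that module lies in $J_i$. By the Cartan--Jacobson theorem, this happens for at most one $i$. Every nonzero finite module has a simple quotient, so a finite module $Y$ with $L_iY=L_jY=Y$, $i\ne j$, is zero.

By the Jacobi identity, this applies to $Y=[L_i,L_j]$. So $L_i$ and $L_j$ commute. It then applies to $Y=L_iL_jX=L_jL_iX$.
\end{proof}

\begin{theorem}\label{thm:Wed}
Let $L$ be a finite Lie conformal algebra. More generally, let $L$ be a finite Lie conformal superalgebra that has no quotients in the table of Theorem~\ref{thm:main} other than $K_0$ and $K_1$. Let $A$ be the envelope of a finite torsion-free $L$-module $M$, and let $R$ be its largest nilpotent ideal. Then $A=C\ltimes R$ for a subalgebra $C\simeq A/R$.
\end{theorem}

\begin{proof}
Write $A/R=C_0\oplus C_1\oplus\dots\oplus C_m$. Here $C_0$ collects the summands isomorphic to $\Cur_n$ or $\Cend_n$, and $C_1,\dots,C_m$ are the other simple summands. For $i\ge1$, let $N_i$ be the standard irreducible $C_i$-module. It is an irreducible $L$-module with envelope $C_i$. By Theorem~\ref{thm:main}, $L$ acts on it through a quotient $L/I_i$ isomorphic to $K_0$ or $K_1$, and $C_i\simeq\Cend_{n,Q}$ with $Q=\diag(1,\dots,1,x)$.

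The ideals $I_i$ are distinct. Indeed, if $I_i=I_j$, then $N_i$ and $N_j$ are isomorphic over $\cA(L)$ by Theorem~\ref{thm:main}. The action of the coefficients of an element of $A$ is determined by that of $\cA(L)$. So $N_i$ and $N_j$ have the same annihilator in $A$, and $i=j$.

Hence $I_i+I_j=L$ for $i\ne j$. The ideals $J_i=I_i\cap L_{\bar0}$ of the even part $L_{\bar0}$ are therefore distinct, with quotients $\Vir$. Let $L_i\subseteq L_{\bar0}$ be given by Lemma~\ref{lem:orthogonal}, and let $A_i$ be the ideal of $A$ generated by the image of $L_i$. The image of $A_i$ in $A/R$ contains $C_i$ and lies in $C_0\oplus C_i$.

We claim that $A_iA_j=0$ for $i\ne j$. Put $D=[L_j,L]\supseteq L_j$. Then $D=[L_j,D]$, and the Jacobi identity gives $[L,D]\subseteq D+[D,D]$. So $DM$ is an $L$-submodule of $M$, and
\[
 A_jM\subseteq DM\subseteq L_jM+DL_jM.
\]
Lemma~\ref{lem:orthogonal} for the $L_{\bar0}$-modules $L$ and $M$ gives $[L_i,D]=0$ and $L_iL_jM=0$. Hence $L_i$ kills the submodule $DM$, and so does $A_i$. This proves the claim.

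By Theorem~\ref{thm:KK}, $C_0$ lifts to a subalgebra $\tilde C_0\subseteq A$. Let $e\in\tilde C_0$ correspond to the sum of the identity matrices. Consider the maps $l(a)=e_{(0)}a$ and $r(a)=(a_\lambda e)|_{\lambda=-\partial}$. They are commuting projections, and both are the identity on $\tilde C_0$. As in the usual Peirce decomposition, $(1-l)(1-r)$ maps $A$ into the subalgebra
\[
 A^0=\{a\in A\mid e_\lambda a=a_\lambda e=0\},
\]
which annihilates $\tilde C_0$ on both sides.

The map $(1-l)(1-r)$ preserves each $A_i$. Therefore $A^0\cap A_i$ maps onto $C_i$ with nilpotent kernel. By Theorem~\ref{thm:KK}, it contains a lift $\tilde C_i$ of $C_i$. The subalgebras $\tilde C_0,\dots,\tilde C_m$ annihilate one another, and their sum is the required $C$.
\end{proof}

The restriction on quotients cannot be relaxed to admit $K_2$.

\begin{proposition}\label{prop:nonsplit}
There is an abelian extension $L$ of $K_2\simeq W_1$, finite over $H$, with a free module of rank four whose envelope does not split over its radical.
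\end{proposition}

\begin{proof}
Let $L\subset\tilde S_2\subset W_2$ consist of the fields that preserve the ideal $\xi_2\cO$, and let $M=P_+$. Restriction to $\xi_2=0$ is a homomorphism $L\to W_1$. It is onto, since $D\in W_1$ lifts to
\[
 (1-\nu)\bigl(D+(\Div D)\,\xi_2p_2\bigr).
\]
Its kernel consists of fields $\xi_2Y$ with $Y$ in $W_1$, so it is abelian.

The superalgebra $L$ acts through $W_1$ on $\cO/\xi_2\cO$ as on functions, and on $\xi_2\cO$ as on densities. Hence $M$ has a submodule $M_1$ such that $M_1$ and $M_2=M/M_1$ are the $W_1$-modules $P_+$ and $B$. Both are irreducible and have one-dimensional defect.

Let $A$ be the envelope of $M$, and let $a\in L$ be a lift of $\xi_1p_1$. The operator $a_{(0)}$ is diagonalizable on $M_1$ and on $M_2$, with eigenvalues $0,-1$ and $0,1$, respectively. So the elements $a_{(0)}(a_{(0)}y)+a_{(0)}y$, $y\in A$, all kill $M_1$, and not all of them kill $M_2$. Hence $A/R=C_1\oplus C_2$, where $C_i$ is the envelope of $M_i$ and $R$ is the annihilator of $M_1\oplus M_2$.

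Suppose $C=C_1\oplus C_2$ lifts to a subalgebra of $A$. The submodule $C_2M$ maps onto $M_2$. It is killed by $C_1$, so it meets $M_1$ trivially. Thus $M\simeq M_1\oplus M_2$ over $C$. The defect of $M$ over $C$ is then $T(M_1)\oplus T(M_2)$, on which $\partial$ is diagonalizable. But $C$ lies in the envelope of $\tilde S_2$, so this defect contains the defect of $M$ over $\tilde S_2$. By Proposition~\ref{prop:S}, the latter is $H/(\partial^2)$. This is a contradiction.
\end{proof}

\section{Conclusion}

The algebras $\Cur_n$ and $\Cend_n$ are generated by $\Cur\mathfrak{gl}_n$ and $\Vir\ltimes\Cur\mathfrak{gl}_n$, respectively. So Theorems~\ref{thm:Burnside}, \ref{thm:KK}, and~\ref{thm:main} give the complete list of simple envelopes.

\begin{corollary}
A simple associative conformal algebra with a finite faithful representation is an envelope of a finite Lie conformal superalgebra if and only if it is isomorphic to $\Cur_n$, $\Cend_n$, or $\Cend_{2^N,Q}$, where $Q$ is one of the following:
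\begin{itemize}
\item $\diag(1,\dots,1,x)$, with $N\ge0$;
\item $\diag(1,\dots,1,x,x)$ or $\diag(1,\dots,1,x(x-a))$, $a\ne0$, with $N\ge2$;
\item $\diag(1,\dots,1,x^2)$, with $N\ge2$ even.
\end{itemize}
Such an envelope has a non-split extension with a nilpotent kernel exactly when $\deg\det Q=2$.
\end{corollary}

Let $\C_\alpha$ be the trivial one-dimensional module on which $\partial$ acts by $\alpha$. An extension $0\to M\to X\to\C_\alpha\to0$ with $M$ irreducible splits if and only if $X$ has torsion. Otherwise $X$ embeds into $\hat M$. So $\Ext^1(\C_\alpha,M)$ is the kernel of $\partial-\alpha$ on $T(M)$. This extends the computation made in \cite{CKW} for the Virasoro and current algebras.

\begin{corollary}
Let $M$ be an irreducible module over any finite Lie conformal superalgebra. Then $\sum_\alpha\dim\Ext^1(\C_\alpha,M)\le2$, and the sum is nonzero precisely for the modules in the table of Theorem~\ref{thm:main}.
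\end{corollary}

For finite Lie conformal algebras, Theorem~\ref{thm:Wed} shows that the failure of the Levi Theorem never prevents the radical of an envelope from splitting. For superalgebras, we have not determined exactly which ones have only split envelopes. Proposition~\ref{prop:nonsplit} suggests that the action of $\partial$ on the defect is the invariant to study.

\begin{thebibliography}{99}

\bibitem{BKV} B.~Bakalov, V.~G.~Kac, A.~A.~Voronov, Cohomology of conformal algebras, Comm. Math. Phys. 200 (1999), 561--598.

\bibitem{BKL03} C.~Boyallian, V.~G.~Kac, J.~I.~Liberati, On the classification of subalgebras of $\Cend_N$ and $\mathrm{gc}_N$, J. Algebra 260 (2003), 32--63.

\bibitem{BKL10} C.~Boyallian, V.~G.~Kac, J.~I.~Liberati, Irreducible modules over finite simple Lie conformal superalgebras of type $K$, J. Math. Phys. 51 (2010), 063507.

\bibitem{BKL13} C.~Boyallian, V.~G.~Kac, J.~I.~Liberati, Classification of finite irreducible modules over the Lie conformal superalgebra $CK_6$, arXiv:1110.3972.

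\bibitem{BKLR} C.~Boyallian, V.~G.~Kac, J.~I.~Liberati, A.~Rudakov, Representations of simple finite Lie conformal superalgebras of type $W$ and $S$, J. Math. Phys. 47 (2006), 043513.

\bibitem{CK} S.-J.~Cheng, V.~G.~Kac, Conformal modules, Asian J. Math. 1 (1997), 181--193; erratum, 2 (1998), 153--156.

\bibitem{CKW} S.-J.~Cheng, V.~G.~Kac, M.~Wakimoto, Extensions of conformal modules, in: Topological Field Theory, Primitive Forms and Related Topics, Progr. Math. 160, Birkh\"auser, 1998, 79--129.

\bibitem{CL} S.-J.~Cheng, N.~Lam, Finite conformal modules over the $N=2,3,4$ superconformal algebras, J. Math. Phys. 42 (2001), 906--933.

\bibitem{DK} A.~D'Andrea, V.~G.~Kac, Structure theory of finite conformal algebras, Selecta Math. (N.S.) 4 (1998), 377--418.

\bibitem{Dolg} I.~A.~Dolguntseva, Triviality of the second cohomology group of the conformal algebras $\Cend_n$ and $\Cur_n$, St. Petersburg Math. J. 21 (2010), 53--63.

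\bibitem{FK} D.~Fattori, V.~G.~Kac, Classification of finite simple Lie conformal superalgebras, J. Algebra 258 (2002), 23--59.

\bibitem{FKR} D.~Fattori, V.~G.~Kac, A.~Retakh, Structure theory of finite Lie conformal superalgebras, in: Lie Theory and Its Applications in Physics V, World Scientific, 2004, 27--63; arXiv:math/0402211.

\bibitem{Kac} V.~G.~Kac, Vertex Algebras for Beginners, University Lecture Series 10, Amer. Math. Soc., 1998.

\bibitem{Kol06} P.~S.~Kolesnikov, Associative conformal algebras with finite faithful representation, Adv. Math. 202 (2006), 602--637.

\bibitem{Kol07} P.~S.~Kolesnikov, On the Wedderburn principal theorem in conformal algebras, J. Algebra Appl. 6 (2007), 119--134.

\bibitem{Kol08} P.~S.~Kolesnikov, Universally defined representations of Lie conformal superalgebras, arXiv:0706.2718.

\bibitem{KK} P.~S.~Kolesnikov, R.~A.~Kozlov, On the Hochschild cohomologies of associative conformal algebras with a finite faithful representation, Comm. Math. Phys. 369 (2019), 351--370; arXiv:1810.12606.

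\bibitem{Koz} R.~A.~Kozlov, Hochschild cohomology of the associative conformal algebra $\Cend_{1,x}$, arXiv:1710.02969.

\bibitem{Rud} A.~N.~Rudakov, Irreducible representations of infinite-dimensional Lie algebras of Cartan type, Math. USSR Izv. 8 (1974), 836--866.

\bibitem{Zel} E.~Zelmanov, On the structure of conformal algebras, Contemp. Math. 264 (2000), 139--153.

\end{thebibliography}

\end{document}
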